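\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wn}{\mathcal{W}_n}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Maximal return times and a $\log^*$ threshold for positive entropy}
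\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how regularly the words of a process of positive entropy can recur.

The law of series of Downarowicz and Lacroix implies that, in such a process, the ratio between the maximal and the mean return time of a typical word tends to infinity with the length of the word. It gives no rate. We find the optimal one. Given a non-decreasing map $\omega$, there is an ergodic process of positive entropy in which this ratio is $O(\omega(n))$ for words of length $n$ if and only if $1/\omega$ is summable along the tower $1,2,2^2,2^{2^2},\ldots$. Thus $\log^*n$ is impossible, whereas $(\log^*n)^{1+\varepsilon}$ is possible. The obstruction holds at almost every point, and our examples satisfy the bound for every word.

We also prove that the recurrence function $R$ and the complexity $p$ of a minimal subshift of positive entropy never satisfy $R(n)=O(p(n)\log^*n)$.
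\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 37A35, 37B20; Secondary 37A50, 37B10.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A \textit{process} on a finite alphabet $A$ is a shift-invariant probability measure $\mu$ on $A^{\Z}$. If $\mu$ is ergodic, a word $w$ of positive measure occurs infinitely often in almost every sequence, and Kac's theorem~\cite{Kac} says that the mean distance between two consecutive occurrences is $1/\mu(w)$. Let us denote by $G(w)$ the largest distance between two consecutive occurrences, which is the same for almost every sequence. We call
$$\kappa(w):=\mu(w)\,G(w)\in[1,+\infty]$$
the \textit{gap ratio} of $w$. It equals $1$ when $w$ occurs periodically, and it measures how late $w$ can be.

Both extreme behaviours are classical. In a Sturmian subshift of bounded type, and more generally in an aperiodic linearly recurrent subshift~\cite{DHS}, the gap ratios are bounded. These systems have zero entropy. In a non-trivial Bernoulli shift, all the gap ratios are infinite. Positive entropy alone does not make them infinite, since they are finite in every minimal subshift. Neither does the theorem of Ornstein and Weiss~\cite{OW} say anything about them, since it describes return times only up to subexponential factors. Our goal is to solve the following problem: \textit{how slowly can the gap ratios grow in a process of positive entropy?}

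\paragraph{The law of series of Downarowicz and Lacroix.}

Under suitable mixing assumptions, the waiting time $\tau_w$ for a long word $w$ is almost exponentially distributed (see the survey~\cite{AG}). Downarowicz and Lacroix discovered that one half of this statement needs nothing but positive entropy.

\begin{theorem*}[\cite{DL}]
Let $\mu$ be an ergodic process of positive entropy and $\varepsilon>0$. The words $w$ of length $n$ satisfying
$$\forall t\geq 0,\ \mu\big(\tau_w>t/\mu(w)\big)\geq e^{-t}-\varepsilon$$
have a total measure which tends to $1$ as $n\to+\infty$.
\end{theorem*}

In particular, the gap ratio of a random word of length $n$ tends to infinity in probability. To our knowledge, this is the closest earlier result, and neither a rate nor a matching example was available.

\paragraph{A quantitative obstruction in positive entropy.}

Let us consider the \textit{tower sequence}
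$$t_0:=1,\qquad t_{j+1}:=2^{t_j},$$
and let $\log^*n$ be the least integer $j\geq 0$ such that $t_j\geq n$. In the whole paper, $\omega\colon\N^*\to[1,+\infty)$ is a non-decreasing map. The answer to our problem is the condition
\begin{equation}\label{summable}
\sum_{j\geq 0}\frac{1}{\omega(t_j)}<+\infty.\tag{S}
\end{equation}

\begin{theoremletter}[See Theorem~\ref{thAbis}]\label{thA}
Let $\mu$ be an ergodic process of positive entropy. If $\omega$ does not satisfy~\eqref{summable}, then almost every $x$ satisfies
$$\limsup_{n\to+\infty}\frac{\kappa(x_0\ldots x_{n-1})}{\omega(n)}=+\infty.$$
\end{theoremletter}

The idea is that an occurrence which is left to chance may fail to happen. If the words are never late by more than a factor $\omega$, then a proportion of order $1/\omega$ of their occurrences must be predictable from the past, and this costs entropy. The same predictable letters can be used for many lengths at once, but we show that the cost has to be paid again every few steps of the tower sequence.

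The difficulty is that the process could wait until a word is overdue, and only then produce it. To exclude this, we attach to every word martingales which bet against it, and we prove that the process cannot detect which of these bets are winning. This step uses the control of selection bias by mutual information, due to Russo and Zou~\cite{RZ} and Xu and Raginsky~\cite{XR}. The length of the words is chosen by a pigeonhole principle in the spirit of Tao's entropy decrement argument~\cite{Tao}. We do not use the law of series.

\paragraph{Optimality of the summability condition.}

The converse of Theorem~\ref{thA} holds, with a bound which is uniform over all the words.

\begin{theoremletter}[See Theorem~\ref{thBbis}]\label{thB}
Assume that $\omega$ satisfies~\eqref{summable}, and let $\varepsilon>0$. Then there exist an ergodic process $\mu$ on $\{0,1\}$ and a constant $C$ such that
\begin{enumerate}
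\item the entropy of $\mu$ is at least $(1-\varepsilon)\log 2$;
\item $\kappa(w)\leq C\,\omega(|w|)$ for every non-empty word $w$ of positive measure.
\end{enumerate}
In particular, the support of $\mu$ is a minimal subshift.
\end{theoremletter}

\begin{remark}
By Theorems~\ref{thA} and~\ref{thB}, positive entropy is compatible with gap ratios of order $\log^*n\,(\log\log^*n)^2$, but not with gap ratios of order $\log^*n\,\log\log^*n$.
\end{remark}

The process is built by filling holes periodically, as in the Toeplitz constructions of Oxtoby~\cite{Oxtoby} and Williams~\cite{Williams}. At each step, we fill a small proportion of the remaining holes with a code which enumerates the words of many lengths simultaneously. This code comes from Pascal's triangle modulo $2$. Such matrices were used by Faure~\cite{Faure} for low-discrepancy sequences, and by Levin~\cite{Levin} for the digits of a normal number. The main point is to handle the words which overlap only a part of an earlier code. We do so by moving each code between four possible places.

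\paragraph{On the recurrence function of minimal subshifts.}

Given a minimal subshift, let $p(n)$ be its number of words of length $n$, and let $R(n)$ be the least integer such that each of its words of length $R(n)$ contains all of them. These functions go back to Morse and Hedlund~\cite{MH} and satisfy $R(n)\geq p(n)$. In the setting of Delone sets, Lagarias and Pleasants~\cite{LP} introduced the name \textit{dense repetitivity} for the reverse inequality up to a constant, and Lenz~\cite{Lenz} proved it for aperiodic linearly repetitive sets. De Bruijn words show that, for a single length, such an inequality is compatible with exponential complexity. Our method shows that it is not compatible with it for all lengths, even with a slowly growing factor.

\begin{theoremletter}[See Theorem~\ref{thCbis}]\label{thC}
If a minimal subshift of positive topological entropy satisfies $R(n)=O(\omega(n)p(n))$, then $\omega$ satisfies~\eqref{summable}.
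\end{theoremletter}

We do not prove the converse of Theorem~\ref{thC}. It does not follow from Theorem~\ref{thB}, where words of the same length may have very different measures.

\begin{question}
If $\omega$ satisfies~\eqref{summable}, is there a minimal subshift of positive entropy with $R(n)=O(\omega(n)p(n))$? Can the process of Theorem~\ref{thB} be chosen weakly mixing, or with a uniquely ergodic support?
\end{question}

\paragraph{Outline of the paper.}
Section~\ref{secPrel} gathers notations and standard tools. In Section~\ref{secRate}, we bound the rate of guaranteed occurrences in an arbitrary process by a decrement of its conditional entropies. We deduce Theorems~\ref{thA} and~\ref{thC} in Section~\ref{secA}. Section~\ref{secB}, which is independent of Sections~\ref{secRate} and~\ref{secA}, contains the construction for Theorem~\ref{thB}.

\section{Preliminaries}\label{secPrel}

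\subsection{Words and return times}

The alphabet $A$ is finite, with $|A|\geq 2$, and $\sigma$ is the shift on $A^{\Z}$. For $x\in A^{\Z}$, we write $x_{[s,t)}:=x_s\ldots x_{t-1}$. A word $w$ of length $|w|$ \textbf{occurs} at $t$ if $x_{[t,t+|w|)}=w$. Given a process $\mu$, we see the coordinates as random variables, we use the symbols $\Prob$ and $\E$ for $\mu$ and its integral, and $\mu(w)$ is the probability that $w$ occurs at $0$.

\begin{definition}
Let $\mu$ be a process, not necessarily ergodic. The \textbf{maximal return time} $G(w)$ of a word $w$ is the least integer $g$ such that, almost surely, $w$ occurs in every set of $g$ consecutive positions. If there is no such integer, we set $G(w):=+\infty$.
\end{definition}

For ergodic processes and words of positive measure, this is the quantity of the introduction. If $v$ is a subword of $w$, then $G(v)\leq G(w)$. If $\mu$ is supported on a minimal subshift, then every word $w$ of this subshift satisfies $\mu(w)>0$ and $G(w)\leq R(|w|)$. The topological entropy of a subshift is $\lim\frac1n\log p(n)$.

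\subsection{Entropy and mutual information}

We refer to~\cite{CT} for the facts recalled here. Logarithms are natural, $H$ denotes Shannon entropy, and $I(U;V):=H(U)-H(U\mid V)$ is the \textbf{mutual information}. Given a process, we set
$$h_m:=H(x_0\mid x_{[-m,0)})\quad\text{and}\quad H_m:=H(x_{[0,m)})=h_0+\ldots+h_{m-1}.$$
The sequence $(h_m)_{m\geq 0}$ is non-increasing, it is bounded by $\log|A|$, and its limit is the \textbf{entropy} of the process.

Let $m\leq m'$, and let $\pi$ and $\pi'$ be the conditional laws of $x_s$ given $x_{[s-m,s)}$ and $x_{[s-m',s)}$ respectively. The expected relative entropy of $\pi'$ with respect to $\pi$ is $h_m-h_{m'}$, so Pinsker's inequality gives
\begin{equation}\label{pinsker}
\E\,\|\pi-\pi'\|_1^2\leq 2(h_m-h_{m'}).
\end{equation}

The next lemma is the easy half of the variational formula of Donsker and Varadhan~\cite{DV}.

\begin{lemma}\label{dv}
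Let $U$ and $V$ be random variables taking finitely many values, and let $U'$ and $V'$ be independent, with the same laws as $U$ and $V$ respectively. For every real-valued map $\phi$, we have
$$\E\,\phi(U,V)\leq I(U;V)+\log\E\,e^{\phi(U',V')}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{dv}]
Let $q$ be the law of $(U,V)$ and $q'$ the law of $(U',V')$. Summing over the support of $q$, we have $\E\,\phi(U,V)-I(U;V)=\sum q\log(e^{\phi}q'/q)$. By Jensen's inequality, this is at most $\log\sum e^{\phi}q'$.
\end{proof}

\subsection{Pascal's triangle modulo \texorpdfstring{$2$}{2}}

Given $v\in\Z$, let $v_0,v_1,\ldots$ be its binary digits, starting with the least significant one (for negative integers, we use the $2$-adic expansion). For every integer $k\geq 0$, we set
$$f_v(k):=\sum_{l=0}^{k}v_l\binom{k}{l}\bmod 2.$$
An \textbf{aligned interval} of length $g$ is a set of the form $[cg,(c+1)g)\cap\Z$, with $c\in\Z$.

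\begin{lemma}\label{pascal}
Let $k,e\geq 0$.
\begin{enumerate}
\item The map $v\mapsto f_v(k)\ldots f_v(k+e-1)$ is a bijection from every aligned interval of length $2^e$ onto $\{0,1\}^e$.
\item Let us fix $0\leq r<2^k$ and write $v=r+2^kU$. Then the word $f_v(k)\ldots f_v(k+e-1)$ only depends on $U\bmod 2^e$, and it determines $U\bmod 2^e$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{pascal}]
On an aligned interval of length $2^e$, the digits $v_0,\ldots,v_{e-1}$ take all possible values and the other digits are constant. The map of the first item is then affine over $\Z/2\Z$, with matrix $\big(\binom{k+i}{l}\big)_{0\leq i,l<e}$. Replacing the $i$-th row by the $i$-th finite difference of the rows does not change the determinant, and gives the matrix $\big(\binom{k}{l-i}\big)_{0\leq i,l<e}$. It is triangular with ones on the diagonal, so the determinant is $1$.

The second item holds because $f_v(i)$ is the sum of $v_i$ and of a function of $v_0,\ldots,v_{i-1}$.
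\end{proof}

\section{The rate of guaranteed occurrences}\label{secRate}

In this section, we fix a process $\mu$, not necessarily ergodic, and a real number $0<\gamma\leq 1$.

\begin{definition}
For $n\geq 1$, let $\Wn$ be the set of words $ub$, with $u\in A^n$ and $b\in A$, such that
$$0<\mu(ub)\leq\frac{\mu(u)}{2}\quad\text{and}\quad\mu(u)\leq e^{-\gamma n}.$$
The \textbf{guaranteed rate} at length $n$ is
$$\rho_n:=\sum_{w\in\Wn}\frac{1}{G(w)}.$$
\end{definition}

In other words, we only keep the rare words whose last letter is not easy to guess from the other ones. Theorems~\ref{thA} and~\ref{thC} will both follow from the next statement.

\begin{theorem}\label{thrate}
There exist integers $m_j\in[t_j,t_{j+1}/4]$, defined for all large $j$, such that
$$\sum_j\ \max_{m_j\leq n\leq 2m_j}\rho_n<+\infty.$$
\end{theorem}

\subsection{Definitions}\label{secdef}

Until the end of Section~\ref{seconescale}, we fix a real number $\Lambda\geq 2$ and positive integers $n,\ell,L,T$ satisfying
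\begin{equation}\label{parameters}
n\leq\ell\leq L\leq e^{\gamma n/2},\qquad L\text{ divides }T,\qquad T\geq|A|^{2n+2}.
\end{equation}
We set
$$\Delta:=\frac{H_n}{n}-h_{2L}+\frac1n\quad\text{and}\quad\eta:=h_{\ell}-h_{2T}+\frac{\ell}{L}\log|A|.$$

For $0\leq s\leq T$, let $\F_s$ be the $\sigma$-algebra generated by $x_{[-\ell,s)}$. The \textbf{context} at time $s<T$ is the word $u_s:=x_{[s-n,s)}$. We consider two predictions of the letter $x_s$:
$$\lambda_s(b):=\Prob(x_s=b\mid\F_s)\quad\text{and}\quad\pi_s(b):=\Prob(x_s=b\mid x_{[s-\ell,s)}).$$
By~\eqref{pinsker}, they satisfy
\begin{equation}\label{predictions}
\E\,\|\lambda_s-\pi_s\|_1\leq\sqrt{2\eta}.
\end{equation}

We divide $[0,T)$ into the \textbf{blocks} $J_k:=[kL,(k+1)L)$, and we set $V_k:=x_{[kL-\ell,(k+1)L)}$. We have $H(V_k)\leq\ell\log|A|+Lh_{\ell}$ and $H(V_k\mid\F_{kL})=\sum_{s\in J_k}h_{s+\ell}\geq Lh_{2T}$, hence
\begin{equation}\label{information}
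I\big(V_k\,;\,x_{[-\ell,kL)}\big)\leq\eta L.
\end{equation}

\begin{definition}\label{deftrial}
A time $s\in[0,T)$ is a \textbf{trial} for the word $ub\in\Wn$ if it is the first time in its block with context $u$, and if $\pi_s(b)\leq 3/4$. A time $s$ is \textbf{exceptional} if the word $u_sx_s$ is in $\Wn$ and $s$ is not a trial for this word.
\end{definition}

Every word has at most one trial in each block. For $s\in J_k$, the event that $s$ is a trial for a given word is $\F_s$-measurable, and it is also determined by $V_k$.

\subsection{The cost of exceptional times}

An exceptional time is predictable, either because its letter is unusually likely, or because its context is a copy of a recent word. The second case is the saving used in Lempel--Ziv compression~\cite{ZL}.

\begin{lemma}\label{exceptional}
Every time $s\in[0,T)$ is exceptional with probability at most $10\Delta/\gamma$.
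\end{lemma}

\begin{proof}[Proof of Lemma~\ref{exceptional}]
If $s$ is exceptional, then one of the following events occurs:
\begin{enumerate}
\item $\pi_s(x_s)>3/4$ and $\mu(u_sx_s)\leq\mu(u_s)/2$;
\item $\mu(u_s)\leq e^{-\gamma n}$ and $u_s=u_{s-d}$ for some $1\leq d\leq L$.
\end{enumerate}
In the first case, $\pi_s$ is at $\ell^1$-distance at least $1/2$ from the conditional law of $x_s$ given $u_s$. By~\eqref{pinsker}, this has probability at most $8(h_n-h_{\ell})\leq 8\Delta$.

For the second case, let $z:=x_{[s-n-L,s-n)}$. The equality $u_s=u_{s-d}$ means that $u_s$ is the periodic continuation of the last $d$ letters of $z$. The second event can thus be written $\{u_s\in D(z)\}$, where $D(z)$ is a set of at most $L$ words, each of measure at most $e^{-\gamma n}$. Let us apply Lemma~\ref{dv} to $\phi(u,z):=\frac{\gamma n}{2}\ind_{u\in D(z)}$. For independent copies of $u_s$ and $z$, the expectation of $e^{\phi}$ is at most $1+Le^{-\gamma n/2}\leq 2$. We get
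$$\frac{\gamma n}{2}\,\Prob\big(u_s\in D(z)\big)\leq I(u_s;z)+\log 2\leq H_n-nh_{2L}+1=n\Delta.$$
The two probabilities add up to at most $(8+2/\gamma)\Delta\leq 10\Delta/\gamma$.
\end{proof}

\subsection{Betting against a word}

\begin{definition}
A \textbf{task} is a pair $\alpha=(w,J)$, where $w\in\Wn$ satisfies $G(w)\leq T$ and $J\subset[0,T)$ is an aligned interval of length $G(w)$. The \textbf{trials of} $\alpha$ are the trials for $w$ which lie in $J$.
\end{definition}

By definition of $G(w)$, every task $(w,J)$ is almost surely fulfilled, in the sense that $u_sx_s=w$ for some $s\in J$. Given a word $w$ and a time $s$, there is at most one task $(w,J)$ with $s\in J$.

Let $\alpha=(ub,J)$ be a task. We say that a trial $s$ of $\alpha$ is \textbf{active} if $\lambda_s(b)\leq 7/8$ and if the sum of $\lambda_{s'}(b)$, over all the trials $s'\leq s$ of $\alpha$, is at most $\Lambda$. This is an $\F_s$-measurable condition, so
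$$M_{\alpha}(t):=\prod_{\substack{s<t\\ s\text{ active trial of }\alpha}}\frac{\ind_{x_s\neq b}}{1-\lambda_s(b)}\qquad(0\leq t\leq T)$$
is a non-negative martingale for $(\F_t)$, with $M_{\alpha}(0)=1$. We have $1/(1-\lambda)\leq e^{3\lambda}$ for $\lambda\in[0,7/8]$, and $\alpha$ has at most one trial in each block. Therefore
\begin{equation}\label{boundsM}
M_{\alpha}(t)\leq e^{3\Lambda}\quad\text{and}\quad M_{\alpha}((k+1)L)\leq 8M_{\alpha}(kL).
\end{equation}

The following lemma is the key step. It says that, when $\eta$ is small, the content of a block cannot single out the tasks whose martingales are large.

\begin{lemma}\label{decoupling}
Let $J_k$ be a block. For every task $\alpha$, let $Y_{\alpha}$ be a function of $V_k$ with values in $[0,2]$, and assume that $\sum_{\alpha}Y_{\alpha}\leq 2L$. Then
$$\E\sum_{\alpha}Y_{\alpha}M_{\alpha}(kL)\leq\E\sum_{\alpha}Y_{\alpha}+23\,e^{4\Lambda}\sqrt{\eta}\,L.$$
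\end{lemma}

\begin{proof}[Proof of Lemma~\ref{decoupling}]
Let us first consider deterministic numbers $y_{\alpha}\in[0,2]$ with $\sum y_{\alpha}\leq 2L$, and the martingale
$$S_t:=\sum_{\alpha}y_{\alpha}\big(M_{\alpha}(t)-1\big).$$
If $s$ is an active trial of a task $\alpha=(u_sb,J)$, we set $c_s(b):=y_{\alpha}M_{\alpha}(s)/(1-\lambda_s(b))$. If there is no such task, we set $c_s(b):=0$. These numbers are non-negative and $\F_s$-measurable, and we have
$$S_{s+1}-S_s=\sum_{b\in A}\lambda_s(b)c_s(b)-c_s(x_s).$$
Let $\theta>0$ and $q_s:=\sum_b\lambda_s(b)c_s(b)^2$. The inequalities $e^{-z}\leq 1-z+z^2/2$, for $z\geq 0$, and $1+z\leq e^z$ give
$$\E\big[e^{\theta(S_{s+1}-S_s)}\mid\F_s\big]\leq e^{\theta^2q_s/2}.$$
Hence $\exp\big(\theta S_t-\frac{\theta^2}{2}\sum_{s<t}q_s\big)$ is a supermartingale. Grouping the terms by task, and using~\eqref{boundsM} and the definition of active trials, we get the deterministic bound
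$$\sum_{s<T}q_s\leq\sum_{\alpha}(8e^{3\Lambda}y_{\alpha})^2\Lambda\leq 256\,\Lambda e^{6\Lambda}L\leq 256\,e^{8\Lambda}L.$$
This implies
\begin{equation}\label{laplace}
\E\,e^{\theta S_{kL}}\leq\exp\big(128\,\theta^2e^{8\Lambda}L\big).
\end{equation}

We now apply Lemma~\ref{dv} to the variables $V_k$ and $x_{[-\ell,kL)}$, and to the map $\phi:=\theta\sum_{\alpha}Y_{\alpha}(M_{\alpha}(kL)-1)$, where $Y_{\alpha}$ is read on the first variable and $M_{\alpha}(kL)$ on the second one. For independent copies, we can condition on the first variable and use~\eqref{laplace}. Together with~\eqref{information}, this yields
$$\E\sum_{\alpha}Y_{\alpha}\big(M_{\alpha}(kL)-1\big)\leq\frac{\eta L}{\theta}+128\,\theta e^{8\Lambda}L.$$
The infimum of the right-hand side over $\theta>0$ is $2\sqrt{128}\,e^{4\Lambda}\sqrt{\eta}\,L$, and $2\sqrt{128}<23$.
\end{proof}

\subsection{An inequality at a fixed length}\label{seconescale}

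\begin{proposition}\label{onescale}
Under the assumptions~\eqref{parameters}, and for every $\Lambda\geq 2$, we have
$$\rho_n\leq\frac{160}{\gamma}\,\Delta+\frac{32}{\Lambda}+400\,e^{4\Lambda}\sqrt{\eta}+|A|^{-n-1}.$$
\end{proposition}

It is important that the exponential factor multiplies $\sqrt{\eta}$ and not $\Delta$: we will be able to make $\eta$ extremely small within one step of the tower sequence.

\begin{proof}[Proof of Proposition~\ref{onescale}]
The words satisfying $G(w)>T$ contribute at most $|A|^{n+1}/T\leq|A|^{-n-1}$ to $\rho_n$. Every other word of $\Wn$ gives $\lfloor T/G(w)\rfloor\geq T/(2G(w))$ tasks. So the number $\mathcal{N}$ of tasks satisfies
\begin{equation}\label{numbertasks}
\mathcal{N}\geq\frac T2\big(\rho_n-|A|^{-n-1}\big).
\end{equation}

Let $\alpha=(ub,J)$ be a task. We denote by $B_{\alpha,k}$ the event that some exceptional time $s\in J\cap J_k$ satisfies $u_sx_s=ub$, and we set
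$$Y_{\alpha,k}:=\ind_{B_{\alpha,k}}+\frac{2}{\Lambda}\sum_{\substack{s\in J_k\\ s\text{ trial of }\alpha}}\pi_s(b),\qquad
Z_{\alpha}:=8\sum_{s\text{ trial of }\alpha}|\lambda_s(b)-\pi_s(b)|.$$

\begin{claim*}
Almost surely on the event $\{M_{\alpha}(T)>0\}$, we have $\sum_kY_{\alpha,k}+Z_{\alpha}\geq 1$.
\end{claim*}

\begin{proof}[Proof of the claim]
Assume that this sum is less than $1$. Then every trial of $\alpha$ satisfies $\lambda_s(b)\leq 3/4+1/8$, and the sum of $\lambda_s(b)$ over these trials is at most $\Lambda/2+1/8\leq\Lambda$. So all of them are active. Almost surely, there exists $s\in J$ such that $u_sx_s=ub$. No event $B_{\alpha,k}$ occurs, so $s$ is not exceptional. It is thus an active trial with $x_s=b$, and $M_{\alpha}(T)=0$.
\end{proof}

The variable $Y_{\alpha,k}$ is a function of $V_k$, so it is $\F_{(k+1)L}$-measurable. Using the claim, the martingale property and~\eqref{boundsM}, we get
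\begin{equation}\label{onetask}
1=\E M_{\alpha}(T)\leq 8\sum_k\E\big[Y_{\alpha,k}M_{\alpha}(kL)\big]+e^{3\Lambda}\,\E Z_{\alpha}.
\end{equation}

Let us sum over the tasks. By~\eqref{predictions}, we have $\sum_{\alpha}\E Z_{\alpha}\leq 8T\sqrt{2\eta}$. Moreover $Y_{\alpha,k}\leq 2$ and
$$\sum_{\alpha}Y_{\alpha,k}\leq\big|\{s\in J_k\mid s\text{ is exceptional}\}\big|+\frac{2L}{\Lambda}\leq 2L.$$
We can therefore apply Lemma~\ref{decoupling} to each of the $T/L$ blocks. With Lemma~\ref{exceptional}, the sum of the inequalities~\eqref{onetask} becomes
$$\mathcal{N}\leq 8T\left(\frac{10\Delta}{\gamma}+\frac{2}{\Lambda}+23\,e^{4\Lambda}\sqrt{\eta}\right)+12\,Te^{3\Lambda}\sqrt{\eta}.$$
It remains to compare with~\eqref{numbertasks}.
\end{proof}

\subsection{Choice of the length}

\begin{proof}[Proof of Theorem~\ref{thrate}]
Let us fix integers $c$ and $D$ such that $2^c\geq|A|^6$ and $\gamma D/4\geq c+2$. For $m\geq 1$, we set
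$$\ell(m):=2^{\lfloor\gamma m/4\rfloor},\qquad L(m):=\ell(m)^2,\qquad T(m):=2^{cm}.$$
If $m$ is large enough, these integers satisfy~\eqref{parameters} for every $n\in[m,2m]$. We also have $\ell(Dm)\geq 2T(m)$.

Let $j$ be large, and consider the $t_{j-1}$ integers $m=D^kt_j$, for $0\leq k<t_{j-1}$. The intervals $[\ell(m),2T(m))$ are pairwise disjoint, so the differences $h_{\ell(m)}-h_{2T(m)}$ add up to at most $\log|A|$. Let $m_j$ be a value of $m$ for which this difference is at most $\log|A|/t_{j-1}$. We have
$$t_j\leq m_j\leq t_j^{\,1+\log_2D}.$$
For large $j$, this gives $4m_j\leq t_{j+1}$, $2L(m_j)\leq t_{j+2}$ and $\ell(m_j)\geq t_{j-1}$.

Let $n\in[m_j,2m_j]$. Since $H_n\leq t_{j-1}\log|A|+nh_{t_{j-1}}$, the quantities of Section~\ref{secdef} satisfy
$$\eta\leq\frac{2\log|A|}{t_{j-1}}\quad\text{and}\quad\Delta\leq h_{t_{j-1}}-h_{t_{j+2}}+\frac{t_{j-1}\log|A|+1}{t_j}.$$
We apply Proposition~\ref{onescale} with $\Lambda:=j^2$. As $e^{4j^2}/\sqrt{t_{j-1}}=O(j^{-2})$, we obtain
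$$\max_{m_j\leq n\leq 2m_j}\rho_n\leq\frac{160}{\gamma}\big(h_{t_{j-1}}-h_{t_{j+2}}\big)+O(j^{-2}).$$
The right-hand side is summable, since $(h_m)$ is non-increasing and bounded.
\end{proof}

\section{On large gaps in positive entropy}\label{secA}

In this section, we deduce Theorems~\ref{thA} and~\ref{thC} from Theorem~\ref{thrate}. In both cases, it suffices to bound the guaranteed rate from below.

\begin{theorem}\label{thAbis}
Let $\mu$ be an ergodic process of entropy $h>0$. If the set
$$E:=\Big\{x\in A^{\Z}\ \Big|\ \limsup_{n\to+\infty}\frac{\kappa(x_{[0,n)})}{\omega(n)}<+\infty\Big\}$$
has positive measure, then $\omega$ satisfies~\eqref{summable}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thAbis}]
By ergodicity, for almost every $x$ there exists $k\geq 0$ such that $\sigma^{-k}x\in E$. Since $G(x_{[0,n)})\leq G(x_{[-k,n)})$, we have
$$\kappa(x_{[0,n)})\leq\frac{\mu(x_{[0,n)})}{\mu(x_{[-k,n)})}\,\kappa(x_{[-k,n)}).$$
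By the martingale convergence theorem, the inverse of this fraction tends to the conditional probability of the word $x_{[-k,0)}$ given $(x_t)_{t\geq 0}$, which is almost surely positive. So $\kappa(x_{[0,n)})=O(\omega(2n))$ for almost every $x$.

Let us guess $x_n$ by a most likely letter given $x_{[0,n)}$. Since $h_n\geq h$, Fano's inequality shows that the guess is wrong with probability at least some $\beta>0$, which only depends on $h$ and $|A|$. When it is wrong, we have $\mu(x_{[0,n+1)})\leq\mu(x_{[0,n)})/2$. Let us set $\gamma:=\min(1,h/2)$. By the Shannon--McMillan--Breiman theorem, the probability of $\{\mu(x_{[0,n)})\leq e^{-\gamma n}\}$ tends to $1$.

Combining these three facts, we find a constant $C$ such that, for all large $n$, the words $w\in\Wn$ satisfying $\kappa(w)\leq C\omega(2n+2)$ have total measure at least $\beta/2$. Since $1/G(w)=\mu(w)/\kappa(w)$, we get
$$\rho_n\geq\frac{\beta}{2C\omega(2n+2)}.$$
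For the integers $m_j$ of Theorem~\ref{thrate} and large $j$, this gives $\rho_{m_j}\geq\beta/(2C\omega(t_{j+1}))$. Hence $\omega$ satisfies~\eqref{summable}.
\end{proof}

\begin{theorem}\label{thCbis}
Let $X$ be a minimal subshift of topological entropy $h>0$. If $R(n)=O(\omega(n)p(n))$, then $\omega$ satisfies~\eqref{summable}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thCbis}]
Let $\mu$ be any invariant probability measure on $X$ and $\gamma:=\min(1,h/2)$. A word $u$ has at most one extension $ub$ with $\mu(ub)>\mu(u)/2$, and at most $e^{\gamma n}$ words of length $n$ have measure greater than $e^{-\gamma n}$. Therefore
$$|\Wn|\geq p(n+1)-p(n)-|A|e^{\gamma n}.$$
Let $(m_j)$ be given by Theorem~\ref{thrate}. Since $\log p(2m)-\log p(m)=hm+o(m)$, for all large $j$ there exists $n\in[m_j,2m_j)$ such that $p(n+1)\geq e^{h/2}p(n)$. As $e^{\gamma n}=o(p(n+1))$, this integer satisfies $|\Wn|\geq c\,p(n+1)$, with a constant $c>0$ independent of $j$. We then have
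$$\rho_n\geq\frac{c\,p(n+1)}{R(n+1)}\geq\frac{c'}{\omega(t_{j+1})}$$
for another constant $c'>0$, and the result follows from Theorem~\ref{thrate}.
\end{proof}

\section{Processes with almost bounded gap ratios}\label{secB}

In this section, we prove that Condition~\eqref{summable} is sufficient.

\begin{theorem}\label{thBbis}
Assume that $\omega$ satisfies~\eqref{summable}, and let $0<\varepsilon\leq 1/2$. There exist an ergodic process $\mu$ on $\{0,1\}$, of entropy at least $(1-\varepsilon)\log 2$, and a constant $C$ such that
$$\mu(w)\,G(w)\leq C\,\omega(|w|)$$
for every non-empty word $w$ of positive measure. The support of $\mu$ is minimal.
\end{theorem}

\subsection{The construction}

\paragraph{Parameters.}
By convention, $t_j:=1$ for $j<0$. For $i\geq 1$, let $k_i$ be the greatest power of $2$ which is at most $\min\big(2^i,\omega(t_{\lfloor i/2\rfloor-2})\big)$. This sequence is non-decreasing, and $\sum 1/k_i$ converges by~\eqref{summable}. We fix a power of two $K\geq 4$, large enough so that the integers $K_i:=Kk_i$ satisfy $\sum_{i\geq 1}1/K_i\leq\varepsilon$. We set
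$$d_i:=\prod_{l=1}^{i}\Big(1-\frac{1}{K_l}\Big)\geq 1-\varepsilon\geq\frac12.$$

We now build powers of two $Q_i$ and sequences $y^{(i)}\in\{0,1,*\}^{\Z}$. The positions carrying the symbol $*$ are the \textbf{holes}. For every $i\geq 0$, the following will hold:
\begin{itemize}
\item the sequence $y^{(i)}$ is $Q_i$-periodic;
\item its set of holes is $4Q_{i-1}$-periodic and has density $d_i$.
\end{itemize}
We start with $Q_{-1}:=K$, $N_0:=4K$ and $Q_0:=2^{N_0+2}Q_{-1}$, and with the sequence $y^{(0)}$ which only has holes. For $i\geq 1$, we set
$$Z_i:=8Q_{i-2},\qquad F_i:=K_iZ_i,\qquad N_i:=d_{i-1}Z_i,\qquad Q_i:=2^{N_i+2}Q_{i-1}.$$
Note that $N_i$ is the number of holes of $y^{(i-1)}$ in any interval of length $Z_i$, and that
\begin{equation}\label{boundsN}
4Q_{i-2}\leq N_i\leq 8Q_{i-2}.
\end{equation}
In particular $(N_i)_{i\geq 1}$ is increasing and $N_{i-1}\geq K+i+1$ for every $i\geq 1$. Since $K_i\leq 2^iK$, the ratio $Q_{i-1}/F_i=2^{N_{i-1}-1}/K_i$ is equal to $2^{s_i}$ for some integer $s_i\geq 0$.

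\paragraph{The $i$-th step.}
For $m\in\Z$, the $m$-th \textbf{frame} is the interval $[mF_i,(m+1)F_i)$. Its first $4Z_i$ positions form its \textbf{rack}, which we divide into four consecutive \textbf{slots} of length $Z_i$, numbered from $0$ to $3$. Let us write
$$m=r(m)+2^{s_i}\big(\tau(m)+4U(m)\big),\qquad 0\leq r(m)<2^{s_i},\quad 0\leq\tau(m)<4,\quad U(m)\in\Z,$$
and $v(m):=r(m)+2^{s_i}U(m)$. Thus $v(m)$ is obtained by deleting two binary digits of $m$, and these two digits form $\tau(m)$.

The \textbf{zone} of the $m$-th frame is its slot number $\tau(m)$. We get $y^{(i)}$ from $y^{(i-1)}$ by writing, for every $m$, the word
$$f_{v(m)}(s_i)\,f_{v(m)}(s_i+1)\ldots f_{v(m)}(s_i+N_i-1)$$
in the $N_i$ holes of this zone, from left to right.

The translation by $Q_{i-1}$ preserves $y^{(i-1)}$, maps frames to frames, and adds $1$ to $\tau(m)$ modulo $4$. The translation by $4Q_{i-1}$ preserves $r(m)$ and $\tau(m)$, and adds $1$ to $U(m)$. By the second item of Lemma~\ref{pascal}, $y^{(i)}$ has the two required properties.

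\paragraph{The process.}
Let $\theta$ be distributed according to the Haar measure on the group $\Z_2$ of $2$-adic integers, and let $(\xi_t)_{t\in\Z}$ be independent uniform bits, independent of $\theta$. By periodicity, the symbol $y^{(i)}_{\theta+t}$ is well-defined. We set
$$x^{(i)}_t:=\begin{cases}y^{(i)}_{\theta+t}&\text{if this symbol is not }*,\\ \xi_t&\text{otherwise.}\end{cases}$$
For every $t$, the sequence $(x^{(i)}_t)_{i\geq 0}$ is eventually constant. We denote by $x_t$ its limit and by $\mu$ the law of $x=(x_t)_{t\in\Z}$.

The process $\mu$ is a factor of the product of the dyadic odometer with a Bernoulli shift, so it is ergodic. Its entropy is at least $(1-\varepsilon)\log 2$, since
$$H(x_{[0,n)})\geq H(x_{[0,n)}\mid\theta)=n\Big(\lim_id_i\Big)\log 2.$$

\subsection{Phases and weights}

From now on, we fix a binary word $w$ of length $n\geq 1$.

\begin{definition}
An $i$\textbf{-phase} is a coset of $Q_i\Z_2$, and an $i$\textbf{-class} is a coset of $4Q_{i-1}\Z_2$. The \textbf{weights} of such a set $c$ are
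$$W_l(c):=\Prob\big(\theta\in c\text{ and }x^{(l)}_{[0,n)}=w\big)\quad\text{and}\quad W(c):=\Prob\big(\theta\in c\text{ and }x_{[0,n)}=w\big)=\lim_lW_l(c).$$
If $c$ is an $i$-class, with $i\geq 1$, its \textbf{overlap} $o_i(c)$ is the number of positions of $[t,t+n)$ which are filled at step $i$. It does not depend on the integer $t\in c$.
\end{definition}

Every $(i-1)$-phase is the union of four $i$-classes, which have the same weight $W_{i-1}$. Every $i$-class is the union of $2^{N_i}$ $i$-phases.

\begin{lemma}\label{overlap}
Let $c$ be an $i$-class.
\begin{enumerate}
\item If $o_i(c)\leq N_i$, then $W_i(c)=W_{i-1}(c)$.
\item If $o_i(c)\geq N_i$, then at most one $i$-phase $c'\subset c$ satisfies $W_i(c')>0$, and at most one satisfies $W(c')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{overlap}]
Let $P$ be a set of $N_i$ positions which are consecutive among those filled at step $i$. Let us show that the map
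$$U\in\Z/2^{N_i}\Z\ \mapsto\ \big(y^{(i)}_{t+4Q_{i-1}U}\big)_{t\in P}\in\{0,1\}^{P}$$
is a bijection. For some $m$ and $e$, the set $P$ consists of the last $N_i-e$ filled positions of the $m$-th frame and of the first $e$ filled positions of the next one. We use the second item of Lemma~\ref{pascal} three times. The last $e$ letters of the image determine $U(m+1)+U$ modulo $2^e$, hence $U$ modulo $2^e$. This determines the first $e$ letters written in the translate of the $m$-th frame. We then know all the $N_i$ letters written there, and they determine $U$. So the map is injective, hence bijective.

If $o_i(c)\leq N_i$, it follows that, conditionally on $\theta\in c$, the letters of $x^{(i)}_{[0,n)}$ which come from step $i$ are independent uniform bits, independent of $(\xi_t)$. So $x^{(i)}_{[0,n)}$ and $x^{(i-1)}_{[0,n)}$ have the same conditional law.

If $o_i(c)\geq N_i$, these letters determine the $i$-phase of $\theta$ inside $c$. They are the same in $x^{(i)}$ and in $x$, which gives the second item.
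\end{proof}

\subsection{Regular occurrences}

We first consider the case where $w$ can be placed away from the zones of step $i$. The zones of the next step then produce it regularly.

\begin{lemma}\label{service}
Let $c$ be an $i$-class such that $o_i(c)=0$ and $W_{i-1}(c)>0$, and assume that $n\leq 4Q_{i-1}$. Then every set of $16K_{i+1}/W_{i-1}(c)$ consecutive integers contains an integer $t\in c$ such that $y^{(i+1)}_{[t,t+n)}=w$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{service}]
For all integers $t\in c$, the word $y^{(i)}_{[t,t+n)}=y^{(i-1)}_{[t,t+n)}$ is the same, and it agrees with $w$ outside its holes. Let $e$ be the number of these holes, so that
$$W_{i-1}(c)=\frac{2^{-e}}{4Q_{i-1}}.$$
Let $a$ be the element of $c$ in $[0,4Q_{i-1})$. A zone of step $i+1$ is an aligned interval $[z,z+8Q_{i-1})$. It contains $[z+a,z+a+n)$, and $z+a\in c$. The $e$ holes of this subinterval are consecutive among the holes of the zone, and their ranks do not depend on the zone. So there exists $k\geq 0$ such that, in the $m$-th frame of step $i+1$, they receive the word
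$$f_{v(m)}(k)\ldots f_{v(m)}(k+e-1).$$

The $e$ lowest digits of $v(m)$ are among the $e+2$ lowest digits of $m$. So, when $m$ runs over an aligned interval of length $2^{e+2}$, the values of $v(m)$ cover an aligned interval of length $2^e$. By the first item of Lemma~\ref{pascal}, one of these frames produces $w$. The required occurrence can thus be found in every set of
$$2^{e+3}F_{i+1}=2^{e+6}K_{i+1}Q_{i-1}=\frac{16K_{i+1}}{W_{i-1}(c)}$$
consecutive integers.
\end{proof}

The next lemma explains why we use four slots. If $w$ cuts a zone, then another position of the zones gives the same weight, and is such that $w$ either avoids them or contains exactly one of them.

\begin{lemma}\label{terminal}
Let $c$ be an $i$-class such that $o_i(c)<N_i$ and $W(c)>0$. Then
$$n<N_{i+1}\quad\text{and}\quad W(c)\,G(w)\leq 64K_{i+2}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{terminal}]
Let $t\in c$ be an integer and $J:=[t,t+n)$. This interval contains no zone of step $i$, hence no rack. We get
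$$n<F_i+4Z_i\leq 2F_i\leq 2Q_{i-1}<N_{i+1}.$$
The first item of Lemma~\ref{overlap} then applies to $c$, and to every $l$-class with $l>i$. This gives $W(c)=W_{i-1}(c)$.

For $q\in\{0,1,2,3\}$, let $c_q$ be the $i$-class of $t+qQ_{i-1}$, so that $W_{i-1}(c_q)=W(c)$. Let us call $q$\textit{-zone} of the $m$-th frame its slot number $\tau(m)+q$ modulo $4$. Then $o_i(c_q)$ is the number of holes of $y^{(i-1)}$ which lie both in $J$ and in a $q$-zone.

\begin{claim*}
There exists $q$ such that $o_i(c_q)\in\{0,N_i\}$.
\end{claim*}

\begin{proof}[Proof of the claim]
Each of the two endpoints of $J$ lies in a $q$-zone for at most one value of $q$. For the other values, every $q$-zone is contained in $J$ or disjoint from it. It suffices to show that $J$ contains two $q$-zones for at most one value of $q$.

Assume that this happens for some $q$. Since $J$ contains no rack, it meets exactly two of them, say in the frames $m$ and $m+1$. The slots contained in $J$ are the slots $a,\ldots,3$ of the first rack and the slots $0,\ldots,b$ of the second one, with $a\leq 3$ and $b\geq 0$. We have $\tau(m+1)=\tau(m)+\delta$ modulo $4$, with $\delta\in\{0,1\}$. As $J$ contains no $0$-zone, we have $\tau(m)<a\leq 3$ and $b<\tau(m+1)=\tau(m)+\delta$. Hence $b<a+\delta$.

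Let $\tau'$ be the number of the $q$-zone of the $m$-th frame. If $\tau'\leq 2$, then $a\leq\tau'$ and $\tau'+\delta\leq b$, a contradiction. So $\tau'=3$, and this determines $q$.
\end{proof}

If $o_i(c_q)=0$, then Lemma~\ref{service} provides occurrences of $w$ in $y^{(i+1)}$, hence in $x$, and gives $G(w)\leq 16K_{i+1}/W(c)$.

If $o_i(c_q)=N_i$, then both items of Lemma~\ref{overlap} apply, so some $i$-phase $c'\subset c_q$ satisfies $W_i(c')=W(c)$. Since $n\leq Z_{i+1}$, an interval of length $n$ meets at most two slots of step $i+1$. Therefore one of the four $(i+1)$-classes $c''\subset c'$ has overlap $0$. Its weight is $W_i(c'')=W(c)/4$, and Lemma~\ref{service} gives $G(w)\leq 64K_{i+2}/W(c)$.
\end{proof}

\subsection{Counting the phases of a word}

It remains to write $\mu(w)$ as the sum of a bounded number of weights to which Lemma~\ref{terminal} applies. Each step could multiply their number by $4$. The following lemma shows that this only happens during the last few steps.

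\begin{lemma}\label{recognizable}
If $i\geq 1$ and $n\geq Q_{i+2}$, then every $(i-1)$-phase contains at most one $i$-class $c$ such that $W(c)>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{recognizable}]
Otherwise, there are integers $a$ and $a'$, in the same $(i-1)$-phase but in different $i$-classes, such that $w$ agrees with both $y^{(i+2)}_{[a,a+n)}$ and $y^{(i+2)}_{[a',a'+n)}$ outside their holes. Let $t\in\Z$ be such that $a'+t$ is filled at step $i$. Since $y^{(i)}$ is $Q_i$-periodic, $w$ is constant on its positions congruent to $t$ modulo $Q_i$.

On the other hand, $a-a'$ is a multiple of $Q_{i-1}$ but not of $4Q_{i-1}$. So $a+t$ is a hole of $y^{(i-1)}$ lying in a slot which is not a zone, and it is still a hole of $y^{(i)}$. Among the four $(i+1)$-classes contained in the $i$-phase of $a+t$, at most one consists of positions filled at step $i+1$. Let us apply Lemma~\ref{service} to another one, and to the one-letter words $0$ and $1$. We find that $y^{(i+2)}$ takes both values $0$ and $1$ on $a+t+Q_i\Z$. As this sequence is $Q_{i+2}$-periodic and $n\geq Q_{i+2}$, the word $w$ takes both values on its positions congruent to $t$ modulo $Q_i$, a contradiction.
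\end{proof}

\begin{proof}[Proof of Theorem~\ref{thBbis}]
Assume that $\mu(w)>0$, and let $I\geq 1$ be the least integer such that $N_I>n$.

Let us say that an $i$-phase $c$ is \textit{open} if $W(c)>0$ and if, for every $1\leq l\leq i$, the $l$-class containing $c$ has overlap at least $N_l$. An $i$-class $c$ is \textit{terminal} if it is contained in an open $(i-1)$-phase and satisfies $W(c)>0$ and $o_i(c)<N_i$. The weight of an open $(i-1)$-phase is the sum of the weights of the terminal $i$-classes and of the open $i$-phases that it contains. There is no open $I$-phase, so
$$\mu(w)=\sum_{c\text{ terminal}}W(c).$$

Let $\nu_i$ be the number of open $i$-phases. We have $\nu_0\leq Q_0$, and $\nu_i\leq 4\nu_{i-1}$ by the second item of Lemma~\ref{overlap}. For $1\leq i\leq I-5$, Inequality~\eqref{boundsN} gives
$$Q_{i+2}\leq Q_{I-3}\leq N_{I-1}\leq n,$$
so Lemmas~\ref{overlap} and~\ref{recognizable} yield $\nu_i\leq\nu_{i-1}$. Hence $\nu_i\leq 4^4Q_0$ for every $i\leq I-1$.

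By Lemma~\ref{terminal}, a terminal $i$-class can only exist if $n<N_{i+1}$, so for $i\in\{I-1,I\}$. There are therefore at most $2\cdot 4\cdot 4^4Q_0=2^{11}Q_0$ terminal classes, and the same lemma gives
$$\mu(w)\,G(w)\leq 2^{17}Q_0K_{I+2}.$$

Finally, we have $Q_i\geq 2^{N_i}\geq 2^{Q_{i-2}}$ for $i\geq 1$, so $Q_i\geq t_{\lceil i/2\rceil}$ for every $i\geq-1$. If $I\geq 2$, this implies
$$n\geq N_{I-1}\geq Q_{I-3}\geq t_{\lfloor I/2\rfloor-1},$$
and the inequality $n\geq t_{\lfloor I/2\rfloor-1}$ is trivial if $I=1$. By definition of $K_{I+2}$, we get $K_{I+2}\leq K\omega(n)$. So the bound of the theorem holds with $C:=2^{17}Q_0K$.

For every word $w$ of positive measure, the sequences in which $w$ occurs in every set of $G(w)$ consecutive positions form a closed set of full measure. This set contains the support of $\mu$, which is therefore minimal.
\end{proof}

\end{document}
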